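# Gaps in the full homomorphism order of relational structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the gaps in the full homomorphism order of finite relational structures in an arbitrary language. This solves a problem of Fiala, Hubička and Long, who settled arity at most two. If the maximum arity is $r\ge2$, the two ends of a gap differ by at most $r-1$ vertices, and every difference from $1$ to $r-1$ occurs above every core. It follows that a minimal obstruction to a full homomorphism into a core with $n$ vertices has at most $n+r-1$ vertices. For $r\ge3$ we describe all obstructions attaining this bound, and show that a core with at least two vertices has at most one of them.

## 1 Introduction

Fix a relational language $L$ whose symbols have positive arities, the largest being $r\ge2$. All structures are finite non-empty $L$-structures, and all substructures are induced. The vertex set of $\mathbf A$ is denoted by $A$. A mapping $f:A\to B$ is a *full homomorphism* $\mathbf A\to\mathbf B$ if
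$$(v_1,\dots,v_a)\in R_{\mathbf A}\iff (f(v_1),\dots,f(v_a))\in R_{\mathbf B}$$
for all $R\in L$ and all vertices $v_1,\dots,v_a$, where $a$ is the arity of $R$. The existence of a full homomorphism is a quasi-order $\le^F$. A structure with the fewest vertices in its equivalence class is an *F-core*. An *F-gap* is a pair of non-isomorphic F-cores $\mathbf A\le^F\mathbf B$ with no F-core strictly between them. Its *size* is $|B|-|A|$.

For graphs, the F-cores are the point-determining graphs of Sumner [13], who proved that every non-trivial one stays point-determining after the deletion of a suitable vertex. Hell and Hernández-Cruz [9] extended this to digraphs. Ball, Nešetřil and Pultr [1] proved that full homomorphisms of relational structures have finite dualities. Feder and Hell [4] showed that a graph with $n$ vertices has minimal obstructions with at most $n+1$ vertices, and at most two with exactly $n+1$. These largest obstructions were studied further in [8, 11].

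Fiala, Hubička and Long proved that every F-gap has size one when $r\le2$; see [5], Theorems 2.1.1 and 2.5.1 of [10], and the recent extended treatment of graphs and digraphs in [6]. They noted that a single ternary tuple gives a gap of size two, and asked for a characterisation of the gaps of general relational structures [10, Section 2.5].

We answer this question. Two new operations appear in higher arity, both defined in Section 3. A *splitting* replaces some vertices by several copies, and then changes some tuples which contain all of these copies. A *ring extension* inserts two vertices into a cyclic sequence in which deleting any vertex makes its two neighbours indistinguishable.

**Theorem 1.1.** *A pair $(\mathbf A,\mathbf B)$ of F-cores is an F-gap if and only if $\mathbf B$ contains a copy of $\mathbf A$ and, for every such copy $\mathbf A'$, one of the following holds:*

1. *$\mathbf B$ has exactly one vertex outside $\mathbf A'$;*
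2. *$\mathbf B$ is a splitting of $\mathbf A'$;*
3. *$\mathbf B$ is a ring extension of $\mathbf A'$.*

**Theorem 1.2.** *For every F-core $\mathbf A$, the sizes of the F-gaps $(\mathbf A,\mathbf B)$ are exactly $1,2,\dots,r-1$.*

For $r=3$ we also give a criterion which inspects only one copy of $\mathbf A$ (Theorem 5.4). For $r\ge4$ no such criterion can be checked in polynomial time, unless graph isomorphism can be (Proposition 5.5).

A *minimal obstruction* to $\mathbf D$ is a structure which has no full homomorphism to $\mathbf D$, although all its proper substructures have one.

**Theorem 1.3.** *A minimal obstruction to an F-core $\mathbf D$ has at most $|D|+r-1$ vertices. If $r\ge3$ and $|D|\ge2$, then up to isomorphism at most one minimal obstruction attains this bound.*

The bound is sharp, and we determine all cases of equality for $r\ge3$.

Our proof exchanges one vertex of a copy of $\mathbf A$ at a time, an idea taken from [5]. Rings are cyclic relatives of the triple components of [4]. The auxiliary graph in Section 4 is analogous to the indecomposability graph [2], a tool in the study of the critically indecomposable structures of Schmerl and Trotter [12].

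Section 2 describes F-cores and Section 3 introduces the two operations. Theorem 1.1 is proved in Section 4, Theorem 1.2 in Section 5, and Theorem 1.3 in Section 6.

## 2 F-cores have no twins

By a *tuple* we mean a symbol $R\in L$ together with a sequence of vertices of the appropriate length. Its *value* in $\mathbf B$ is $1$ if the sequence belongs to $R_{\mathbf B}$, and $0$ otherwise. Thus a mapping is a full homomorphism precisely when it preserves all values. A tuple *contains* a set $S$ if every vertex of $S$ is among its entries, and it *avoids* $v$ if $v$ is not an entry. We write $\mathbf B[Y]$ for the substructure on $Y$ and $\mathbf B\setminus v$ for $\mathbf B[B\setminus\{v\}]$.

Write $u\sim v$ if replacing one entry $u$ of a tuple by $v$ never changes its value. This is an equivalence relation, and distinct equivalent vertices are called *twins*. Twins remain twins in every substructure containing both. A *transversal* is a set with exactly one vertex in each class of $\sim$. The *retraction* onto a transversal sends each vertex to the representative of its class.

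The following facts are standard; for graphs see [4, 5].

**Lemma 2.1.**

(a) *If $f$ is a full homomorphism and $f(u)\sim f(v)$, then $u\sim v$. The converse holds when $f$ is surjective.*

(b) *The retraction onto a transversal $T$ of $\mathbf B$ is a full homomorphism, and $\mathbf B[T]$ has no twins. On any other transversal it restricts to an isomorphism.*

(c) *A structure is an F-core if and only if it has no twins. Every full homomorphism from an F-core is an embedding.*

*Proof.* For (a), compare the value of a tuple with that of its image. If $f$ is surjective, every tuple with an entry $f(u)$ is the image of a tuple with $u$ in that position.

The retraction is full because we may replace the entries one at a time. By (a), its image has no twins. Its restriction to another transversal is full and bijective. This proves (b).

By (b), a structure with twins is equivalent to a smaller one. By (a), every full homomorphism from a structure without twins is injective. This proves (c). □

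Let $\mathbf B$ be an F-core. We call $A\subsetneq B$ *maximal* if $A$ induces an F-core and no $Y$ with $A\subsetneq Y\subsetneq B$ does. Lemma 2.1(c) gives immediately:

**Lemma 2.2.** *A pair $(\mathbf A,\mathbf B)$ of F-cores is an F-gap if and only if $\mathbf B$ contains a copy of $\mathbf A$ and the vertex set of every such copy is maximal.*

## 3 Splittings and ring extensions

Let $\mathbf A$ be a substructure of $\mathbf B$, and let $\pi:B\to A$ be the identity on $A$. A tuple $t$ is *exceptional* for $\pi$ if $t$ and $\pi(t)$ have different values.

We call $\mathbf B$ a **splitting** of $\mathbf A$ if $|B|-|A|\ge2$ and there is such a mapping $\pi$ with the following property. At least one tuple is exceptional, and every exceptional tuple contains the union $S$ of all fibres of $\pi$ with more than one vertex. If there are $c$ such fibres, then
$$|B|-|A|=|S|-c\le r-c. \tag{1}$$

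A *ring* of length $m\ge3$ in a structure $\mathbf M$ is a cyclic sequence $(x_i)_{i\in\mathbb Z_m}$ of distinct vertices such that $x_{i-1}$ and $x_{i+1}$ are twins in $\mathbf M\setminus x_i$ for every $i$.

Let $y_1,\dots,y_\ell$ be distinct vertices of $\mathbf A$, with $\ell\ge3$, and put $m=\ell+2$. Let $x_j=y_j$ for $1\le j\le\ell$, and suppose that $B\setminus A$ consists of two vertices $x_{m-1},x_m$. Extend the indices to all integers, modulo $\ell$ for $y$ and modulo $m$ for $x$. For $i\in\mathbb Z$ define $p_i:B\setminus\{x_i\}\to A$ by
$$p_i(x_j)=y_j\quad (i<j<i+m),\qquad p_i(v)=v\ \text{ for all other vertices } v. \tag{2}$$
This mapping is surjective, and it identifies only the pair $x_{i-1},x_{i+1}$.

We call $\mathbf B$ a **ring extension** of $\mathbf A$ along $(y_j)$ if every $p_i$ is a full homomorphism $\mathbf B\setminus x_i\to\mathbf A$. In that case $(x_i)$ is a ring of $\mathbf B$, by Lemma 2.1(a).

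The next proposition lists all ring extensions explicitly. Let $\rho$ be the permutation of $A$ which sends each $y_j$ to $y_{j+2}$ and fixes the other vertices.

**Proposition 3.1.** *A ring extension along $(y_j)$ exists if and only if $(y_j)$ is a ring of $\mathbf A$ and $\rho$ is an automorphism of $\mathbf A$. In that case the tuples containing $\{x_1,\dots,x_m\}$ may be given arbitrary values, and all other values are determined by $\mathbf A$.*

*Proof.* Note that $p_{i+m}=\rho\circ p_i$. Suppose that an extension $\mathbf B$ exists. Since $p_0$ and $p_m$ are full and $p_0$ is surjective, $\rho$ is an automorphism. Further, $p_{j-2}$ maps the substructure on $B\setminus\{x_{j-3},x_{j-2},x_j\}$ isomorphically onto $\mathbf A\setminus y_j$. It takes the twins $x_{j-1},x_{j+1}$ to $y_{j-1},y_{j+1}$. Hence $(y_j)$ is a ring.

Conversely, assume both conditions. A tuple $t$ avoiding $x_i$ must receive the value of $p_i(t)$, and there is no other requirement. We have to check that this prescription is consistent. As $\rho$ is an automorphism, it is enough to consider a tuple $t$ avoiding $x_i$ and $x_h$, where $i<h<i+m$.

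The mappings $p_i$ and $p_h$ differ only on the vertices $x_j$ with $i<j<h$, which they send to $y_j$ and $y_{j+2}$ respectively. If $h=i+m-1$, then $p_h(t)=\rho(p_i(t))$ and we are done.

Otherwise we transform $p_i(t)$ into $p_h(t)$ in steps. For $j=h-1,h-2,\dots,i+1$, we change the entries coming from $x_j$ from $y_j$ to $y_{j+2}$. During the step for $j$, every entry on the ring is some $y_q$ with $i+1\le q\le i+\ell+1$ and $q\ne j+1$. Since $i+2\le j+1\le i+\ell$, the tuple avoids $y_{j+1}$. The vertices $y_j,y_{j+2}$ are twins in $\mathbf A\setminus y_{j+1}$, so the value does not change. □

**Lemma 3.2.** *Every splitting or ring extension $\mathbf B$ of an F-core $\mathbf A$ is an F-core in which $A$ is maximal.*

*Proof.* Let $\mathbf B$ be a splitting, and suppose that $u,v$ are twins. As $|S|\ge3$, we can choose $w\in S\setminus\{u,v\}$. On $\mathbf B\setminus w$ the mapping $\pi$ is full and surjective, so $\pi(u)=\pi(v)$ by Lemma 2.1(a). Thus $u,v\in S$. Take an exceptional tuple and replace all its entries $u$ by $v$. The new tuple has the same image and is not exceptional. Its value has therefore changed, a contradiction.

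If $A\subsetneq Y\subsetneq B$, then $Y$ misses a vertex of $S$, and $\pi$ is a non-injective full homomorphism on $\mathbf B[Y]$. Hence $A$ is maximal.

Now let $\mathbf B$ be a ring extension. By Lemma 2.1(a), the only twins in $\mathbf B\setminus x_i$ are $x_{i-1},x_{i+1}$. A pair of twins of $\mathbf B$ would thus equal $\{x_{i-1},x_{i+1}\}$ for at least three values of $i\in\mathbb Z_m$. For $m\ge5$ these pairs are distinct, so $\mathbf B$ is an F-core. Both $\mathbf B\setminus x_{m-1}$ and $\mathbf B\setminus x_m$ have twins, so $A$ is maximal. □

Suppose that a tuple avoids the vertex $x_i$ of a ring. Then we may replace all its entries $x_{i-1}$ by $x_{i+1}$, or conversely, without changing its value. We call this a *move*.

**Lemma 3.3.** *Let $(x_i)$ be a ring of length $m$.*

(a) *If $m$ is odd and a tuple contains at most two vertices of the ring, then replacing all of them by $x_0$ preserves its value.*

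(b) *If $m$ is even and a tuple contains at most three vertices of the ring, then replacing each $x_i$ by $x_{i\bmod2}$ preserves its value.*

*In particular, an F-core can have a ring only if $r\ge3$, and a ring of even length only if $r\ge4$.*

*Proof.* The ring vertices occurring in the tuple cut the ring into arcs. If an arc with distinct ends has even length, a sequence of moves carries one end onto the other. Such an arc exists if $m$ is odd and there are two vertices, and also if $m$ is even and there are three.

We may therefore assume that at most one ring vertex remains, or that $m$ is even and two remain, with indices of opposite parity. A single vertex can be moved freely in steps of two. Two vertices can be brought to $x_p,x_{p+1}$ with $p$ even. This pair can then be shifted by two, moving $x_{p+1}$ first, until it reaches $x_0,x_1$. This proves (a) and (b).

If $r\le2$, or if $r=3$ and $m$ is even, then (a) or (b) applies to every tuple, and so $x_0$ and $x_2$ are twins. □

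A ring extension of an F-core thus requires $r\ge3$. Together with (1), this shows:

> (∗) A splitting or ring extension of an F-core adds at most $r-1$ vertices.

## 4 Main result: characterisation of F-gaps

We prove a slightly more general statement, which is needed again in Section 6. A family $\mathcal A$ of subsets of $B$ is *closed under exchange* if the following holds. Whenever $A\in\mathcal A$, $x\notin A$, and $x$ is a twin of $a\in A$ in $\mathbf B[A\cup\{x\}]$, the set $(A\setminus\{a\})\cup\{x\}$ belongs to $\mathcal A$.

**Proposition 4.1.** *Let $\mathcal A$ be a family of maximal sets of an F-core $\mathbf B$ which is closed under exchange. If $A\in\mathcal A$ and $|B\setminus A|\ge2$, then $\mathbf B$ is a splitting or a ring extension of $\mathbf B[A]$.*

*Proof.* Put $X=B\setminus A$ and let $A\subseteq Y\subsetneq B$. No two vertices of $A$ are twins in $\mathbf B[Y]$, so $A$ extends to a transversal of $\mathbf B[Y]$. This transversal induces an F-core. By maximality, $A$ itself is a transversal of $\mathbf B[Y]$.

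In particular, each $x\in X$ has a unique twin $\pi(x)\in A$ in $\mathbf B[A\cup\{x\}]$. Extend $\pi$ by the identity on $A$. Since twins remain twins in substructures, $\pi$ restricts to the retraction of $\mathbf B[Y]$ onto $A$ for each $Y$ as above. Therefore every exceptional tuple contains $X$. Some tuple is exceptional, because $\mathbf B$ is an F-core and $\pi$ is not injective.

*Case 1: $|X|\ge3$.* Let $x\in X$, $a=\pi(x)$ and $A'=(A\setminus\{a\})\cup\{x\}$. Then $A'\in\mathcal A$. Let $\pi':B\to A'$ be defined for $A'$ as $\pi$ was for $A$. Let $\sigma:\mathbf B[A]\to\mathbf B[A']$ be the isomorphism which sends $a$ to $x$ and fixes the other vertices.

For any vertex $v$, the set $A\cup\{x,v\}$ is a proper subset of $B$ containing both $A$ and $A'$. In the structure which it induces, $v\sim\pi(v)\sim\sigma(\pi(v))$. Hence $\pi'=\sigma\circ\pi$, and $\pi$ and $\pi'$ have the same exceptional tuples. These tuples contain $B\setminus A'$, so they contain $a$.

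As $x$ was arbitrary, every exceptional tuple contains $X\cup\pi(X)$. This is the union of the non-trivial fibres of $\pi$, so $\mathbf B$ is a splitting.

*Case 2: $|X|=2$.* Let $\Gamma$ be the graph on $B$ in which $uv$ is an edge if $B\setminus\{u,v\}\in\mathcal A$. For such an edge, $B\setminus\{u,v\}$ is a transversal of $\mathbf B\setminus u$. Hence $\mathbf B\setminus u$ has exactly one pair of twins, of the form $\{v,v'\}$. By exchange, $uv'$ is an edge too. The vertex $u$ has no further neighbour, since deleting any other vertex would leave $v,v'$ twins.

Every non-trivial component of $\Gamma$ is therefore a cycle, and this cycle is a ring of $\mathbf B$. Write the component containing the edge $X$ as $x_1,\dots,x_m$, with $X=\{x_{m-1},x_m\}$. Put $\ell=m-2$ and $y_j=x_j$ for $1\le j\le\ell$. Define $p_i$ by (2), which also makes sense for $\ell\in\{1,2\}$.

The mapping $p_0$ is the retraction of $\mathbf B\setminus x_0$ onto $A$, so it is full. The mappings $p_i$ and $p_{i+1}$ have a common restriction to $T_i=B\setminus\{x_i,x_{i+1}\}$. Each of them is the retraction of its domain onto the transversal $T_i$, followed by this restriction. Thus $p_i$ is full if and only if $p_{i+1}$ is, and so all $p_i$ are full.

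If $m\ge5$, this says that $\mathbf B$ is a ring extension. If $m\in\{3,4\}$, then $\ell$ divides $m$, and all $p_i$ are restrictions of a single mapping, which sends every $x_j$ to $y_j$. This mapping is $\pi$. Its non-trivial fibres make up the ring, and no tuple avoiding a ring vertex is exceptional. Hence $\mathbf B$ is a splitting. □

*Proof of Theorem 1.1.* If the condition holds, every copy of $\mathbf A$ is maximal by Lemma 3.2, and Lemma 2.2 applies.

Conversely, let $(\mathbf A,\mathbf B)$ be an F-gap. The vertex sets of the copies of $\mathbf A$ are maximal by Lemma 2.2. They form a family closed under exchange by Lemma 2.1(b). Now apply Proposition 4.1. □

By (∗), every F-gap has size at most $r-1$. For $r=2$ this recovers the theorem of [5].

**Remark 4.2.** The word "every" in Theorem 1.1 cannot be replaced by "some". Regard a 3-uniform hypergraph as a symmetric ternary relation. The hypergraph with edges $abc$, $ayz$, $byz$, $cyz$ is a splitting of the single edge $ayz$. However, deleting $z$ gives an F-core strictly between the two.

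## 5 When one copy decides

A set $C$ is a *module* of $\mathbf M$ if a tuple with an entry outside $C$ keeps its value whenever entries in $C$ are replaced by other vertices of $C$. Twins of $\mathbf M[C]$ are then twins of $\mathbf M$. The intersection of $C$ with a substructure is a module of that substructure.

A *block* is a splitting of a one-vertex structure. It is an F-core with at least $3$ and at most $r$ vertices. After the deletion of any vertex of a block, all remaining vertices are twins.

A *cell* is a module which induces either a block or an F-core whose vertices form a ring. A cell is *tight* if it is a block with $r$ vertices, or if $r=3$ and it is a ring.

Suppose that all one-vertex substructures of $\mathbf K$ are isomorphic to $\mathbf A[\{s\}]$. To *substitute* $\mathbf K$ for $s$, we replace $s$ by a copy of $\mathbf K$. Each tuple not lying inside $K$ receives the value of its image under the mapping which collapses $K$ to $s$. We denote the result by $\mathbf A[s\leftarrow\mathbf K]$ and identify $s$ with a vertex of $K$. If $\mathbf K$ is a block, this is a splitting of $\mathbf A$.

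Conversely, suppose that a splitting adds $r-1$ vertices. By (1), $S$ is a single fibre with $r$ vertices, so every exceptional tuple lies inside $S$. The splitting is therefore the substitution of a block with $r$ vertices.

If $r=3$, every ring of an F-core has odd length and is a module, by Lemma 3.3. It therefore induces an F-core, and is a tight cell. We have shown:

> (∗∗) If a splitting or ring extension of an F-core adds $r-1$ vertices, then these lie in a tight cell, namely the set $S$ or the ring $(x_i)$.

**Lemma 5.1.** *Let $C$ be a cell of $\mathbf M$.*

(a) *No vertex of $C$ has a twin in $\mathbf M$.*

(b) *Suppose that $Y$ induces an F-core and $C\not\subseteq Y$. If $C$ is a block, then $|C\cap Y|\le1$. If $C$ is a ring, then $Y$ misses two consecutive vertices of it.*

(c) *Distinct cells of $\mathbf M$ are disjoint.*

*Proof.* (a) Let $c\in C$. The structure $\mathbf M[C]\setminus c$ has a pair of twins, and they are not twins in $\mathbf M[C]$. So there are two tuples inside $C$ which have the same symbol, both contain $c$, and have different values. One of them, $t$, differs in value from $(c,\dots,c)$.

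Suppose that $w$ is a twin of $c$. Then $w\notin C$. In $t$, replace one entry $c$ by $w$, then all other entries by $c$, and finally $w$ by $c$. None of these steps changes the value, a contradiction.

(b) Take $v\in C\setminus Y$. Twins of $\mathbf M[C]\setminus v$ are twins of $\mathbf M\setminus v$, so $Y$ contains no such pair. Both assertions follow.

(c) Let $C'$ be another cell. By symmetry, assume that there is $v\in C\setminus C'$. Then $C'$ is a cell of $\mathbf M\setminus v$, and by (a) it contains no vertex which has a twin in $\mathbf M\setminus v$. If $C$ is a block, this excludes all of $C$. If $C$ is a ring, it excludes both neighbours of $v$, and we repeat the argument around the ring. □

**Lemma 5.2.** *Let $\mathbf A$ be an F-core and $\mathbf B=\mathbf A[s\leftarrow\mathbf K]$, where $\mathbf K$ is a block. If $s$ lies in no module of $\mathbf A$ inducing a copy of $\mathbf K$, then $(\mathbf A,\mathbf B)$ is an F-gap.*

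*Proof.* A module of $\mathbf A$ avoiding $s$ is a module of $\mathbf B$. Hence $\mathbf B$ has more cells isomorphic to $\mathbf K$ than $\mathbf A$ has.

Let $Y$ induce a copy of $\mathbf A$. Cells of $\mathbf B$ contained in $Y$ are cells of $\mathbf B[Y]$. So some cell $C$ isomorphic to $\mathbf K$ is not contained in $Y$. By Lemma 5.1(b), $Y$ misses at least $|K|-1=|B\setminus Y|$ vertices of $C$. Thus $B\setminus Y$ consists of all but one vertex of $C$. A second use of Lemma 5.1(b) shows that $Y$ is maximal. □

*Proof of Theorem 1.2.* It remains to construct a gap of each size $k$ with $1\le k\le r-1$. Let $R$ be a symbol of arity $r$.

For $k=1$, add a vertex $x$. Give the $R$-tuple $(x,\dots,x)$ value $1$, and all other tuples containing $x$ value $0$. Then $x$ has no twin, so we obtain an F-core.

For $k\ge2$, fix $s\in A$ and take $k+1$ mutual twins, each inducing a copy of $\mathbf A[\{s\}]$. Change the value of either one or two $R$-tuples containing all of them. This gives two blocks, which are non-isomorphic because their relations $R$ have different sizes. By Lemma 5.1(c), $s$ lies in at most one cell. Hence Lemma 5.2 applies to one of the two blocks. □

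For $r=3$ the rings have a simple form. Call three vertices of a ring *central* if they cut it into three arcs of odd length.

**Lemma 5.3.** *Let $r=3$, and let $\mathbf M$ be an F-core whose vertices form a ring of length $m\ge5$. A tuple whose entries are not a central triple has the value of $(x_0,\dots,x_0)$. The value of any other tuple depends only on its symbol and its cyclic orientation. Consequently, $\mathbf M$ is determined up to isomorphism by $m$ and any one of its three-vertex substructures that is an F-core. Any three consecutive vertices induce such a substructure.*

*Proof.* If three vertices are not central, moves merge two of them, and Lemma 3.3(a) applies.

Let $(x_a,x_b,x_c)$ be central and positively oriented. Moves bring it to $(x_a,x_{a+1},x_{a+2})$. As $m\ge5$, we can shift this tuple by two, moving its entries from last to first. As $m$ is odd, we eventually reach $(x_0,x_1,x_2)$. In the same way, negatively oriented central tuples lead to $(x_0,x_2,x_1)$.

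Since $\mathbf M$ is an F-core, some central tuple differs in value from the constant one. So the central triples induce blocks, while the other triples have twins. Any central triple displays all the values described above, up to an interchange of the two orientations. This interchange corresponds to reflecting the ring. □

For example, the central triples themselves form such a structure, a 3-uniform hypergraph. If the vertices are placed on a regular polygon in the order $x_0,x_2,x_4,\dots$, its edges are the triangles containing the centre. This hypergraph is known from extremal set theory [7] and from the theory of critical hypergraphs [3].

We can now decide the gaps of the largest size from a single copy. For $r=3$, the following theorem covers all gaps other than those of size one.

**Theorem 5.4.** *Let $r\ge3$, and let $\mathbf A$ be a substructure of $\mathbf B$, where both are F-cores and $|B|=|A|+r-1$. Then $(\mathbf A,\mathbf B)$ is an F-gap if and only if one of the following holds:*

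(a) *$\mathbf B=\mathbf A[s\leftarrow\mathbf K]$ for a block $\mathbf K$ with $r$ vertices, and $s$ lies in no module of $\mathbf A$ inducing a copy of $\mathbf K$;*

(b) *$r=3$ and $\mathbf B$ is a ring extension of $\mathbf A$.*

*Proof.* Condition (a) is sufficient by Lemma 5.2.

Assume (b). The rings $(y_j)$ and $(x_i)$ are cells of $\mathbf A$ and $\mathbf B$, with $m-2$ and $m\ge5$ vertices. A cell of $\mathbf A$ with $m$ vertices is disjoint from $(y_j)$. It remains a module in $\mathbf B$, because every tuple avoids some $x_i$ and $p_i$ is full. Thus $\mathbf B$ has more cells with $m$ vertices than $\mathbf A$. All of them are rings, since blocks have three vertices.

Let $Y$ induce a copy of $\mathbf A$. It fails to contain one of these rings. By Lemma 5.1(b), $B\setminus Y$ is a pair of consecutive vertices of that ring. Deleting either vertex alone creates twins, so $Y$ is maximal. Hence $(\mathbf A,\mathbf B)$ is an F-gap.

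Conversely, let $(\mathbf A,\mathbf B)$ be an F-gap for which (b) fails. By Theorem 1.1, $\mathbf B$ is a splitting, so $\mathbf B=\mathbf A[s\leftarrow\mathbf K]$ for a block with $r$ vertices. Suppose that $s$ lies in a module $C$ of $\mathbf A$ inducing a copy of $\mathbf K$. Put $Z=C\setminus\{s\}$.

Both $\mathbf A$ and $\mathbf B[B\setminus Z]$ arise from $\mathbf A[A\setminus Z]$ by substituting $\mathbf K$ for $s$, so they are isomorphic. By Theorem 1.1 and (∗∗), $Z$ lies in a cell $C^*$ of $\mathbf B$. This cell differs from $K$, and is thus disjoint from it. So $C^*$ is a cell of $\mathbf A$ which meets $C$ and avoids $s$. This contradicts Lemma 5.1(c). □

In higher arity, the comparison of different copies is a real computational obstacle.

**Proposition 5.5.** *Let $r\ge4$. Given non-empty graphs $G$ and $H$, one can construct in polynomial time an F-core $\mathbf A$ and a splitting $\mathbf B$ of $\mathbf A$ such that $(\mathbf A,\mathbf B)$ is an F-gap if and only if $G\not\cong H$.*

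*Proof.* Let $W$ be the disjoint union of $V_G$ and $V_H$, and put $B=W\cup\{u_1,u_2,u_3,v_1,v_2,v_3\}$. All relations are empty except one of arity $r$, which consists of

- $(w',w,\dots,w)$ for $w,w'\in W$ equal or adjacent;
- $(u_1,u_2,u_3,w,\dots,w)$ for $w\in V_G$;
- $(v_1,v_2,v_3,w,\dots,w)$ for $w\in V_H\cup\{u_1\}$.

Let $\mathbf A$ be induced on $B\setminus\{v_2,v_3\}$. A vertex $w\in W$ has no twin in any substructure, since $(w,\dots,w)$ has value $1$ and $(w,z,w,\dots,w)$ has value $0$ for $z\ne w$. The tuples of the second kind show that no $u_i$ has a twin in $\mathbf A$. Thus $\mathbf A$ is an F-core, and $v_1$ is isolated in it. The structure $\mathbf B$ is a splitting of $\mathbf A$ with $S=\{v_1,v_2,v_3\}$.

Let $Y$ induce a copy of $\mathbf A$. Counting constant tuples of value $1$ gives $W\subseteq Y$. The set $Y$ cannot omit one $u_i$ and one $v_j$, as this leaves isolated twins. If it omits two of the $v_j$, it is maximal, because restoring one of them creates isolated twins.

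Otherwise $Y=W\cup S\cup\{u_j\}$. Here $j\ne1$, since a copy of $\mathbf A$ has an isolated vertex. For $j\in\{2,3\}$, the structure $\mathbf B[Y]$ is $\mathbf A$ with the roles of $G$ and $H$ exchanged. It is isomorphic to $\mathbf A$ exactly when $G\cong H$. Such a set $Y$ is not maximal, because the tuples of the third kind show that $Y\cup\{u_1\}$ induces an F-core. Lemma 2.2 finishes the proof. □

## 6 Dualities and their largest obstructions

Let $\mathbf B$ be an F-core with $|B|\ge2$. A largest F-core among its proper substructures forms an F-gap with $\mathbf B$, so it has at least $|B|-r+1$ vertices. This is the analogue of Sumner's theorem in arity $r$. We call $\mathbf B$ *extremal* if equality holds.

**Lemma 6.1.** *Let $r\ge3$, let $\mathbf B$ be extremal, and let $W\subsetneq B$ be a possibly empty union of cells. Then some $A\supseteq W$ with $|A|=|B|-r+1$ induces an F-core of which $\mathbf B$ is a splitting or a ring extension.*

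*Proof.* By Lemma 5.1(a), a vertex of $W$ has no twin in any substructure containing $W$. Let $\mathcal A$ consist of the largest sets among the proper subsets of $B$ which contain $W$ and induce an F-core. This family is non-empty, its members are maximal, and it is closed under exchange. Each member omits at least $r-1\ge2$ vertices. Apply Proposition 4.1 and (∗). □

**Theorem 6.2.** *For $r\ge3$, an F-core is extremal if and only if its vertex set is a disjoint union of tight cells.*

*Proof.* Sufficiency follows from Lemma 5.1(b). For necessity, let $W$ be the union of all tight cells. If $W\ne B$, then Lemma 6.1 and (∗∗) give a tight cell containing a vertex outside $W$, a contradiction. The cells are disjoint by Lemma 5.1(c). □

Call $\mathbf K$ *tight* if its whole vertex set is a tight cell. All one-vertex substructures of a tight structure are isomorphic, by the definition of a block and by Lemma 3.3(a). If those of $\mathbf H$ are of the same type, let $\mathbf H[\mathbf K]$ be the result of substituting $\mathbf K$ for every vertex of $\mathbf H$.

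We prove Theorem 1.3 together with the following description of equality. For graphs, vertex-transitivity plays a corresponding role in [8, 11].

**Theorem 6.3.** *Let $r\ge3$. A structure $\mathbf B$ is a minimal obstruction to some F-core with $|B|-r+1$ vertices if and only if $\mathbf B\cong\mathbf H[\mathbf K]$, where $\mathbf H$ is vertex-transitive and $\mathbf K$ is tight.*

*Proof of Theorems 1.3 and 6.3.* A minimal obstruction $\mathbf B$ to $\mathbf D$ is an F-core, since otherwise it would map fully to a proper substructure. Every F-core properly contained in $\mathbf B$ embeds in $\mathbf D$. If $|B|\ge2$, one of them has at least $|B|-r+1$ vertices. Hence $|B|\le|D|+r-1$.

Suppose that $r\ge3$ and equality holds. Then $\mathbf B$ is extremal, so it is partitioned into tight cells $C_1,\dots,C_q$. Lemma 6.1 with $W=B\setminus C_i$ gives a set $A_i\supseteq B\setminus C_i$. Comparing sizes shows that $\mathbf B[A_i]\cong\mathbf D$. By (∗∗), the set $C_i'=C_i\cap A_i$ is either a single vertex or a ring which is a cell of $\mathbf B[A_i]$.

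Call $C_i'$ and the sets $C_j$, $j\ne i$, the *parts* of $\mathbf B[A_i]$. By Lemma 5.1(c), they are exactly the cells of this structure, together with at most one vertex lying in no cell. Thus isomorphisms preserve parts.

If $|C_i|$ is minimum and $|C_j|>|C_i|$, then $\mathbf B[A_i]$ has a part smaller than every part of $\mathbf B[A_j]$, which is impossible. So all $C_i$ have the same size, and $C_i'$ is the unique smallest part of $\mathbf B[A_i]$. It follows that the multiset of isomorphism types of the structures $\mathbf B[C_j]$, $j\ne i$, does not depend on $i$. Hence all $\mathbf B[C_i]$ are isomorphic to one tight structure $\mathbf K$.

Choose one vertex from each part, and let $\mathbf H$ be the structure which they induce. Since the parts are modules, $\mathbf H$ does not depend on the choice, and $\mathbf B\cong\mathbf H[\mathbf K]$. An isomorphism $\mathbf B[A_i]\to\mathbf B[A_j]$ sends $C_i'$ to $C_j'$. It induces an automorphism of $\mathbf H$ sending its $i$-th vertex to its $j$-th. So $\mathbf H$ is vertex-transitive.

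The structure $\mathbf D$ determines $\mathbf H$. If $q\ge2$, it also determines $\mathbf K$, which is isomorphic to any of its larger parts. If $q=1$ and $|D|\ge2$, then $r=3$ and $\mathbf B$ is a ring extension of $\mathbf D$ whose ring contains all vertices. In this case $\mathbf D$ contains three consecutive vertices of the ring, so it determines $\mathbf B$ by Lemma 5.3. This proves uniqueness.

Finally, let $\mathbf B=\mathbf H[\mathbf K]$ be as in Theorem 6.3. The copies of $\mathbf K$ are tight cells. So $\mathbf B$ is an F-core by Lemma 5.1(a), and it is extremal by Theorem 6.2. Let $C$ be one of these cells. Take $A\supseteq B\setminus C$ from Lemma 6.1 and put $\mathbf D=\mathbf B[A]$.

For $v\in C$, either $\pi$ or a suitable $p_i$ maps $\mathbf B\setminus v$ fully to $\mathbf D$. The automorphisms of $\mathbf B$ permute the cells transitively, so $\mathbf B\setminus v\le^F\mathbf D$ for every vertex $v$. The larger F-core $\mathbf B$ does not map to $\mathbf D$. Hence it is a minimal obstruction. □

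In particular, the bound of Theorem 1.3 is attained for arbitrarily large $\mathbf D$. For $r=2$, complete graphs show the same.

## 7 Concluding remarks

**1.** For finite $L$, the first paragraph of the last proof gives a quantitative form of the duality theorem of [1]. Let $\mathcal D$ be a finite set of structures with at most $n$ vertices. Then there is a generalised finite F-duality pair $(\mathcal F,\mathcal D)$ in which every member of $\mathcal F$ has at most $n+r-1$ vertices.

**2.** The proof of Theorem 1.1 does not use the bound on the arities. The theorem also holds within every class closed under substructures and isomorphism, such as the uniform hypergraphs, because every F-core below a member of the class belongs to the class.

**3.** The uniqueness in Theorem 1.3 needs $r\ge3$. A single arc has four minimal obstructions with three vertices: the two tournaments, the directed path, and an arc with an isolated vertex.

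**4.** For $r=3$, Theorem 6.2 classifies the F-cores from which no single vertex can be deleted without creating twins. For $r\ge4$ it covers only those from which at least $r-1$ vertices must be deleted. We have not classified the intermediate cases.
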